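\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\newcommand{\w}[2]{\omega_{#1}^{CK,#2}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}

\title{$ITRM$-recognizability with $n$ registers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Carl, a real $r$ is recognizable by an infinite time register machine iff it is a $\Sigma_1$-definable element of $L_{\w{\omega}{r}}$. We determine what can be recognized with a given number of registers. For $n\geq 3$, we show that $n$ registers decide exactly the Boolean combinations of $\Sigma_2$-properties of $L_{\w{n-1}{x}}[x]$, where $x$ is the oracle. This gives a machine-independent characterization of recognizability with $n$ registers. It lies between $\Sigma_1$-definability in $L_{\w{n-1}{r}}$ and in $L_{\w{n}{r}}$, and it differs from both in every recognizable degree. Two registers recognize only hyperarithmetic reals. We also solve the problem for machines that compare registers.
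\end{abstract}

\maketitle

\section{Introduction}

Infinite time register machines ($ITRM$s), due to Koepke and Miller \cite{KoMi}, are register machines that run along the ordinals. Since we are going to count registers, we first fix the model. A program has lines $0,\dots,\ell-1$. It acts on registers $R_1,\dots,R_n$ holding natural numbers and may consult an oracle $x\subseteq\omega$, which we identify with its characteristic function. We use the commands listed in \cite{Ca2}, namely
\[R_i:=R_i+1,\quad R_i:=\max(R_i-1,0),\quad R_j:=R_i\ (i\neq j),\quad R_i:=x(R_i),\]
`if $R_i=0$ go to $q$' and `stop', and we also allow the unconditional jump `go to $q$'. The commands of \cite{KoMi} are slightly different and are treated in Section \ref{compare}.

A configuration consists of the active line and the register contents. At a limit time, each component is the inferior limit of its earlier values. If this is infinite, the register \emph{overflows} and is set to $0$. The computation $P^x(e)$ starts in line $0$ with $e$ in $R_1$ and $0$ elsewhere. Its output is the final content of $R_1$, and it \emph{accepts} if it halts with output $1$.

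\begin{defini}
$P$ \emph{decides} a relation $A(e,x)$ iff $P^x(e)$ has output $1$ when $A(e,x)$ holds and output $0$ when it fails. $P$ \emph{recognizes} $r$ iff $P^x(0)$ has output $1$ for $x=r$ and output $0$ for all other $x$. $RECOG_n$ is the set of reals recognized by programs with at most $n$ registers, and $RECOG=\bigcup_n RECOG_n$.
\end{defini}

We write $\w{m}{x}$ for the $m$-th $x$-admissible ordinal above $\omega$, and $\w{\omega}{x}$ for the supremum of these ordinals.

\begin{defini}
For $1\leq m\leq\omega$, $D_m$ is the set of reals $r\in L_{\w{m}{r}}$ such that $r$ is the unique witness in $L_{\w{m}{r}}$ for some parameter-free $\Sigma_1$-formula.
\end{defini}

There are recognizable reals that are not computable, called lost melodies \cite{ITRM}. The main theorem of Carl \cite{Ca2} says that $RECOG=D_\omega$. For a fixed number of registers, to our knowledge only estimates were available. A halting computation with $n$ registers takes fewer than $\w{n+1}{x}$ steps, and the reals of $L_{\w{m}{x}}[x]$ are computable from $x$ with a number of registers depending only on $m$ (Koepke \cite{Ko}; see \cite{Ca3} for the relativized statements). Moreover $RECOG_n\neq RECOG$ \cite{Ca}. Later work has extended the theory to registers that hold ordinals \cite{Ca4}.

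We determine the strength of $n$ registers exactly for every $n\geq3$ (Theorem \ref{strength}) and characterize $RECOG_n$ (Theorem \ref{char}). In particular, we obtain
\[D_2\subsetneq RECOG_3\subsetneq D_3\subsetneq RECOG_4\subsetneq D_4\subsetneq\cdots.\]
Carl's theorem follows by taking unions. Three registers are needed for a lost melody (Theorem \ref{two}), so the range $n\geq3$ cannot be extended.

We build on three known ideas: Koepke's count of the empty registers at admissible times \cite{Ko}, the depth-first well-foundedness test of \cite{KoMi} with its iteration in \cite{Ko}, and Minsky's use of prime exponents as counters \cite{Mi}. The additional point is that the registers holding the stacks of the nested searches can serve as work space for one another without any change to their inferior limits.

We put $M_k(x)=L_{\w{k}{x}}[x]$. Let $(T_e^x\mid e\in\omega)$ be the standard enumeration of the trees on $\omega$ that are primitive recursive in $x$. The hyperjump of $x$ is $H(x)=\{e\mid T^x_e\text{ is well-founded}\}$, its $k$-th iterate is $H^k(x)$, and $\OO=H(\emptyset)$. Cantor's pairing function is denoted by $p$, and $\Phi$ ranges over oracle Turing machines. Set-theoretic formulas have no parameters other than those shown.

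\section{Hyperjumps and loops}

The following classical results will be used.

\begin{thm}\label{facts}
Let $x\subseteq\omega$.
\begin{enumerate}
\item[(a)] A relation $A(e,y)$ is $\Pi^1_1$ iff there is a recursive $g$ with $A(e,y)\leftrightarrow g(e)\in H(y)$ for all $e,y$, iff there is a $\Sigma_1$-formula $\phi$ with $A(e,y)\leftrightarrow M_1(y)\models\phi(e,y)$ for all $e,y$ (Kleene, Spector, Gandy).
\item[(b)] The reals in $M_1(x)$ are the $\Delta^1_1(x)$-reals, its ordinals are those with an $x$-recursive code, and all its elements are countable in it. Moreover $\w{1}{H(x)}>\w{1}{x}$.
\item[(c)] If $c$ codes an ordinal $\xi$, then satisfaction in the structures $L_\eta[y]$, $\eta\leq\xi$, is uniformly $\Delta^1_1$ in $c$ and $y$.
\item[(d)] A non-empty $\Sigma^1_1(x)$-set has an element $y\leq_T H(x)$ with $\w{1}{x\oplus y}=\w{1}{x}$ (Gandy). A $\Sigma^1_1$-singleton is hyperarithmetic.
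\item[(e)] If $x$ is a $\Pi^1_1$-singleton, then $x\in L_{\w{1}{x}}$, and every real of the same hyperdegree is a $\Pi^1_1$-singleton.
\item[(f)] For almost all $y$, we have $\w{1}{x\oplus y}=\w{1}{x}$. If $A$ is $\Pi^1_1(x)$, then `$\{y\mid A(e,y)\}$ has measure $>q$' is $\Pi^1_1(x)$ in $e$ and the rational $q$. A $\Pi^1_1(x)$-set of positive measure has a $\Delta^1_1(x)$-element (Sacks, Tanaka).
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Ba}, \cite{Sa} and, for (e), \cite{Ke}.
\end{proof}

By (a), there is a recursive $g$ with $x=g^{-1}[H(x)]$ for all $x$. The relation $w=H(y)$ is $\Pi^1_1$: by (d), it says that $T_e^y$ is well-founded for $e\in w$ and has a $w$-recursive branch for $e\notin w$. Hence the range of each $H^k$ is $\Pi^1_1$.

\begin{lemma}\label{iterate}
For $k\geq1$, we have $M_k(x)=M_1(H^{k-1}(x))$, and $H^k(x)$ is $\Sigma_1$ over $M_k(x)$, uniformly in the parameter $x$.
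\end{lemma}
\begin{proof}
For $k=1$, this is Theorem \ref{facts}(a). Assume it for $k$ and let $z=H^k(x)$. Then $z$ is an element of $M_{k+1}(x)$, uniformly $\Sigma_1$-definable there by reference to the $k$-th admissible level. So $M_1(z)\subseteq M_{k+1}(x)$. Equality holds because $\w{1}{z}$ is $x$-admissible and exceeds $\w{k}{x}$. Now apply Theorem \ref{facts}(a) to $z$.
\end{proof}

\begin{defini}
$\BB_k$ is the class of relations $M_k(x)\models\phi(e,x)$, where $\phi$ is a Boolean combination of $\Sigma_2$-formulas. Sets of reals are regarded as relations that do not depend on $e$.
\end{defini}

\begin{lemma}\label{Bk}
$\BB_k$ consists of the Boolean combinations of relations of the form $\Phi^{H^k(x)}(e)\downarrow$.
\end{lemma}
\begin{proof}
Such a relation is $\Sigma_2$ over $M_k(x)$, as $H^k(x)$ is $\Sigma_1$ there. Conversely, let $\theta$ be $\Delta_0$ and $z=H^{k-1}(x)$. Then $\exists u\forall v\,\theta$ holds in $M_k(x)$ iff there is an index $a$ of a $z$-recursive well-ordering, of type $\xi$ say, for which $\forall u\in L_\xi[x]\,\exists v\,\neg\theta$ fails in $M_k(x)=M_1(z)$. By $\Sigma_1$-collection, this last formula is $\Sigma_1$ in $a,e,z$, hence $\Pi^1_1$. Being an index of a well-ordering is also $\Pi^1_1$. So a Turing machine can search for $a$ with the help of $H(z)$.
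\end{proof}

From now on, computations may start in any configuration. A \emph{loop} is a pair of times $\sigma<\tau$ with the same configuration $c$ such that no component drops below its value in $c$ in between. A computation with a loop never halts \cite[Lemma 3]{KoMi}. Call $\lambda$ \emph{closed} if $\lambda=\omega^\mu$ for a limit ordinal $\mu$. If $\alpha>\omega$ is $x$-admissible, then $\alpha$ is closed, and every cofinal $\Sigma_1(L_\alpha[x])$-subset of $\alpha$ has closed limit points cofinally in $\alpha$.

\begin{lemma}\label{loop}
\begin{enumerate}
\item[(a)] If some configuration occurs cofinally below a closed ordinal $\lambda$, there is a loop below $\lambda$.
\item[(b)] If a computation in the oracle $x$ reaches an $x$-admissible time $\alpha>\omega$ and no register overflows at $\alpha$, there is a loop below $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c$ occur cofinally, and in particular at time $\theta$. Let $U$ be the set of configurations occurring in $[\theta,\lambda)$. As $\lambda$ is additively closed, each element of $U$ occurs cofinally. Let $c^*$ be the componentwise minimum of $U$. Choose $\delta<\lambda$ such that $c$ occurs at $\theta+\delta$ and each component attains its minimum in $[\theta,\theta+\delta)$. This segment is repeated $\omega$ times, so $c^*$ occurs at $\theta+\delta\cdot\omega<\lambda$. Thus $c^*\in U$, and two occurrences of $c^*$ after $\theta$ form a loop.

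(b) From some time on, no component is below its value at $\alpha$, and each takes this value cofinally. Starting at any later time, define by $\Sigma_1$-recursion an increasing $\omega$-sequence of times such that each component takes this value between any two of them. At the supremum, which is below $\alpha$, we have the same configuration as at $\alpha$. Now use (a).
\end{proof}

\section{Two registers}

The next lemma holds for any number of registers. It shows that, besides the register that overflows, a second one is always lost at time $\w{1}{x}$.

\begin{lemma}\label{zero}
If a halting computation in the oracle $x$ reaches $\alpha=\w{1}{x}$, then some register contains $0$ cofinally often below $\alpha$.
\end{lemma}
\begin{proof}
Suppose that no register contains $0$ in $[\theta,\alpha)$. In this interval no conditional jump is taken, all oracle answers are $1$ and nothing overflows. So the machine soon runs around a fixed cycle of lines, and it is in the least line of the cycle at all later limit times. We may assume that $\theta$ is such a time.

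Put $r_0=0$. A pass through the cycle changes the contents $r_1,\dots,r_n$ by a rule $r_i\mapsto r_{\pi(i)}+d_i$, where $\pi$ maps $\{0,\dots,n\}$ to itself, $\pi(0)=0=d_0$ and $d_i\in\mathbb{Z}$. Some power of $\pi$ is idempotent. Counting several passes as one, we may assume that $\pi$ is. If $j$ is in the range of $\pi$, then each pass adds $d_j$ to $r_j$.

Fix a register $R$. Its content at the $t$-th step of a pass that has a preceding pass is $r_{j(t)}+c(t)$. Here $r$ is taken at the start of the preceding pass, $j(t)$ is in the range of $\pi$, and $j(t),c(t)$ depend only on $t$. If $d_{j(t)}>0$ for all $t$, then $R$ overflows at $\theta+\omega$. So $d_j\leq0$ for some $j=j(t)$. By transfinite induction, the value of $r_j$ at the start of a pass never exceeds its value at $\theta$. Hence $R$ is bounded at cofinally many times below $\alpha$. So no register overflows at $\alpha$, contrary to Lemma \ref{loop}(b).
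\end{proof}

\begin{thm}\label{two}
A halting computation with at most two registers in the oracle $x$ halts before $\w{1}{x}$. Hence two registers decide only $\Delta^1_1$-relations, and every element of $RECOG_2$ is hyperarithmetic.
\end{thm}
\begin{proof}
The second sentence follows from the first by Theorem \ref{facts}(a),(d). Suppose that a halting computation reaches $\alpha=\w{1}{x}$. Then one register $S$ overflows at $\alpha$, and the other one, $B$, is cofinally often $0$. Choose $\theta$ with $S>1$ in $[\theta,\alpha)$, and a closed $\lambda\in(\theta,\alpha)$ below which $B$ is cofinally often $0$. As $S$ does not overflow at $\lambda$, it takes some value $m$ cofinally below $\lambda$.

A \emph{phase} is an interval $[t_0,t_1]\subseteq[\theta,\lambda)$ between two consecutive times with $B=0$. The phases cover a final segment of $\lambda$. We show that a phase containing a time $t$ with $S=m$ also contains a time with $S,B\leq m+2\ell$. Then some configuration occurs cofinally below $\lambda$, which contradicts Lemma \ref{loop}(a).

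Call the copy and oracle commands \emph{assignments}. We have $B\leq S$ at $t_0$ and after each assignment, and any other command changes $B-S$ by at most $1$. So we are done if $t$ comes at most $2\ell$ steps after $t_0$ or after an assignment. Assume it does not. No conditional jump is taken strictly inside the phase, so from $t_0+\ell$ to $t_1$ the machine runs around one cycle of lines.

Suppose first that the cycle contains no assignment. If a pass does not increase $S$, then $S\leq m+\ell$ in $[t,t_1]$, and $t_1$ is as required. Otherwise the phase is finite, since $S$ does not overflow. Then $S\leq m+\ell$ and $B\leq S+\ell$ at time $t_0+\ell$.

Now suppose that the cycle contains an assignment. Then $t$ comes fewer than $\ell$ steps after a limit time $\nu>t_0$, with no assignment in between, so $S\leq m+\ell$ at $\nu$. If the cycle contains an oracle command, then $B\leq1$ at $\nu$. If the phase ends before the next assignment, or if that assignment is $B:=S$, then we reach a time with $S,B\leq m+\ell$.

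In the remaining case $\nu<t_1$, the cycle has no oracle command, and the first assignment from its least line on is $S:=B$. A pass starting in that line with $B=b$ therefore gives $B$ the successive values $b+d_1,\dots,b+d_j$, for certain constants $d_i$. We have $d_j=0$, as otherwise $B$ would be $0$ by time $t_0+\omega$. Some $d_i$ is negative, as otherwise the phase would not end. So $B$ decreases from each limit time to the next, and the phase contains only finitely many limit times. On a final segment of $\nu$, every time thus comes at most $\ell$ steps after an assignment, so that $B\leq S+\ell$. Hence $B\leq m+2\ell$ at $\nu$.
\end{proof}

\section{Three or more registers}

\subsection{The upper bound}

Call a register \emph{small} if it contains $0$ or $1$, and call a configuration small if all registers are.

\begin{lemma}\label{count}
If a halting computation in the oracle $x$ reaches time $\w{j}{x}$, where $j\geq1$, then at least $j+1$ registers are small at this time. In particular, with $n$ registers it halts before $\w{n}{x}$.
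\end{lemma}
\begin{proof}
For $j=1$, use Lemmas \ref{loop}(b) and \ref{zero}. The induction step is that of \cite{Ko}. Let $\theta<\w{j+1}{x}$. By the hypothesis, applied to the computation from $\theta$ on, $j+1$ registers are small at time $\theta+\w{j}{x}$. So certain $j+1$ registers are small cofinally below $\w{j+1}{x}$. They are small at that time and do not overflow. A further one overflows by Lemma \ref{loop}(b).
\end{proof}

\begin{lemma}\label{upper}
Let $P$ have $n\geq2$ registers. There is $A\in\BB_{n-1}$ such that, whenever $P^x(e)$ halts, it accepts iff $A(e,x)$.
\end{lemma}
\begin{proof}
Let $\alpha=\w{n-1}{x}$. The \emph{type} of a configuration $c$ records the following about the times below $\alpha$ in the computation starting from $c$: whether it halts, whether it accepts and, for each component and each $v\leq\ell$, whether the component takes the value $v$ at all and whether it does so cofinally. These are finitely many $\Sigma_1$- and $\Pi_2$-statements over $M_{n-1}(x)$. The type of $(e,x)$ lists the types of the initial configuration and of the finitely many small configurations. The pairs of a given type form a relation in $\BB_{n-1}$. So it suffices to show that, among halting computations, acceptance depends only on the type of $(e,x)$.

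Cut a halting computation into blocks of length $\alpha$. We show by induction on $\xi>0$ that block $\xi$, if it is reached, starts in a small configuration determined by $\xi$ and the type of $(e,x)$. For successor $\xi$, smallness follows from Lemma \ref{count}. The active line is then the least line occurring cofinally in the previous block, and a register contains $1$ iff $1$ is its least cofinal value there. For limit $\xi$, each component is the inferior limit of its minima in the earlier blocks. From block $1$ on, these minima are recorded in the types, and for registers they are at most $1$. Finally, the types tell us in which block the machine halts and whether it accepts.
\end{proof}

\subsection{One register for each hyperjump}

For the converse, we first give the machine free work space which is erased at limit times.

\begin{defini}
A \emph{$k$-scheme} has configurations $(q,r_1,\dots,r_k,w)$ of natural numbers, where the \emph{signal} $q$ is at most some fixed $s$. On input $e$ it starts in $(0,0,\dots,0,e+1)$. In each step, a fixed Turing machine with oracle $x$ computes from the current configuration either the next one or the final output. At limit times, $q$ and the $r_i$ follow the $ITRM$ limit rule, and the \emph{memory} $w$ becomes $0$. For $k\geq2$, the scheme is \emph{nested} iff no step starting with $r_2\neq0$ changes $r_1$.
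\end{defini}

Our schemes keep $w\neq0$ at all other times, so they notice limit times.

\begin{lemma}\label{one}
Every relation in $\BB_1$ is decided by a $1$-scheme.
\end{lemma}
\begin{proof}
By Lemma \ref{Bk}, we have to find the truth values of finitely many statements $\Phi_i^{H(x)}(e)\downarrow$. Since an overflow destroys the input, we find them all in a single search.

Let $U_a$ be the tree consisting of all finite sequences of $1$s and all $0^\frown\sigma$ with $\sigma\in T^x_a$. Let $T$ be the tree of those $\sigma$ such that, for every $a$, the sequence $\sigma(p(a,0)),\sigma(p(a,1)),\dots$, as far as it is defined, lies in $U_a$. Then $T$ is uniformly recursive in $x$ and has a leftmost branch $f$. The $a$-th component of $f$ is the leftmost branch of $U_a$. Hence $a\in H(x)$ iff $f(p(a,0))=1$.

Let $q(e,\sigma)$ be the sum of the numbers $2^i$ such that $\Phi_i(e)$ halts within $|\sigma|$ steps, using only oracle answers that can be read off $\sigma$ in this way. This function is bounded and does not decrease when $\sigma$ is extended. Its eventual value along $f$ encodes the desired truth values. Fix a recursive injective coding $c(e,\sigma)>0$ which increases strictly when $\sigma$ is extended. To \emph{show} $\sigma$ means to set the register to $c(e,\sigma)$ and the signal to $q(e,\sigma)$. The scheme has two procedures:
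\begin{itemize}
\item $\mathrm{Enter}(\sigma)$: Show $\sigma$. Continue with $\mathrm{Enter}(\sigma^\frown0)$ if $\sigma\in T$, and with $\mathrm{Leave}(\sigma)$ otherwise.
\item $\mathrm{Leave}(\tau^\frown i)$: Show $\tau$. Continue with $\mathrm{Enter}(\tau^\frown(i+1))$.
\end{itemize}
It begins with $\mathrm{Enter}(\emptyset)$. If the register contains $c(e,\sigma)$ at a limit time, it continues with $\mathrm{Leave}(\sigma)$. If the register contains $0$ at a limit time, it reads the truth values off the signal and halts.

If no branch of $T$ extends $\sigma$, then $\mathrm{Enter}(\sigma)$ leads to $\mathrm{Leave}(\sigma)$, and only extensions of $\sigma$ are shown in between. This is clear for $\sigma\notin T$. For $\sigma\in T$, use induction on the rank: all $\sigma^\frown i$ are entered and left in turn, and $\sigma$ is shown after each of them, so the register contains $c(e,\sigma)$ at the supremum of these times.

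It follows that $f{\restriction}m$ is entered at some time $t_m$, and that only extensions of $f{\restriction}m$ are shown from $t_m$ until $t=\sup_m t_m$. So the register overflows at $t$, and the signal at $t$ is the eventual value of $q(e,f{\restriction}m)$.
\end{proof}

\begin{lemma}\label{many}
For $k\geq2$, every relation in $\BB_k$ is decided by a nested $k$-scheme.
\end{lemma}
\begin{proof}
By Lemmas \ref{Bk} and \ref{one}, the relation is decided by running a $1$-scheme $F$, with signals $\leq s$, in the oracle $H^{k-1}(x)$. By induction, a $(k-1)$-scheme $N$ decides $e\in H^{k-1}(x)$. We run $F$ on $r_1$, keeping the other registers at $0$.

When a step of $F$ needs an oracle answer, we replace $r_1$ by $p(r_1,v)\geq r_1$, where $v$ codes the signal and the state of the interrupted Turing computation. Then we run $N$ on $r_2,\dots,r_k$, with its signals increased by $s+1$. When $N$ halts, we clear these registers. After that we restore $r_1$ and the signal, and resume the step. This scheme is nested.

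At a limit time within a run of $N$, the signal is $>s$ and $r_1$ is unchanged, so this run can be continued. Every other limit time is a limit of steps of $F$, as each step makes only finitely many queries. There $r_2,\dots,r_k$ are $0$. The signal and $r_1$ are those of $F$, because the interruptions only insert values that are at least the current ones. In particular the signal is $\leq s$, so the scheme can tell the two cases apart.
\end{proof}

\subsection{One register for everything else}

\begin{lemma}\label{simulate}
For $k\geq2$, a relation decided by a nested $k$-scheme is decided by a program with $k+1$ registers.
\end{lemma}
\begin{proof}
Call the registers $R_1,\dots,R_k,B$.

\emph{Codes.} We represent $r_i$ by a number $u_i$. If $r_i=0$, let $u_i=0$. Otherwise let $u_i=2^{r_i}$ for $i\neq2$, and
\[u_2=2^{r_2}3^b,\qquad\text{where }b=\sum_{m<u_1}x(m)2^m.\]
The codes obey the limit rule. For $i\neq2$, this holds because the coding is strictly increasing and fixes $0$. For $i=2$, it is clear if $r_2$ is cofinally often $0$. If not, then $r_1$, and with it $b$, is eventually constant by nestedness, and the same argument applies.

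\emph{Rounds.} Each step of the scheme is simulated by a finite \emph{round}. If the step changes the codes from $u_i$ to $u_i'$ and sets the signal to $q'$, we ensure:
\begin{itemize}
\item[$(\dagger)$] During the round, $R_i$ stays $\geq\min(u_i,u_i')$ and takes the value $u_i'$, and $B$ takes the value $0$. The round ends with a jump to line $q'+1$.
\end{itemize}
Lines $1,\dots,s+1$ contain jumps to routines placed after them, and they are visited only at the start of a round. Line $0$ jumps to the initialization and is not used again. By induction, $(\dagger)$ implies that at a limit time the active line is $q+1$, $R_i=u_i$ and $B=0$, where $q$ and the $u_i$ belong to the corresponding limit configuration of the scheme.

\emph{Counters.} Let $X$ be a non-zero register among the $R_i$, and let $a$ be prime. We can copy $X$ to $B$ and count $B$ down to $0$. Counting modulo $a$ tests whether $a$ divides $X$. Adding $a-1$ to $X$ for each unit of $B$ multiplies $X$ by $a$. Subtracting $a-1$ for each $a$ units divides $X$ by $a$. Here $X$ moves monotonically and the other $R_i$ are untouched. So the exponents of finitely many primes $\geq7$ in $X$ can serve as counters, on which we can run any Turing machine \cite{Mi}.

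The counters are kept in $R_1$ or $R_2$, called the \emph{host}. Instead of its code $u$, the host contains $\max(u,1)$ times the corresponding product of prime powers. We can change the host by moving the counters over unit by unit, leaving exactly the code behind. Any $R_i$ other than the host can be raised or lowered by the value of a counter.

\emph{Oracle queries.} Suppose that the counters hold the current configuration and its codes, and that $x(m)$ is needed. If $m\geq u_1$, make $R_2$ the host, raise $R_1$ to $m$, copy it to $B$, apply the oracle command to $B$, test $B$, and lower $R_1$ again. If $u_2=0$, do the same with $R_1$ and $R_2$ interchanged. Otherwise $x(m)$ is a binary digit of $b$.

\emph{The steps.} A round computes the next configuration and its codes on the counters. It then moves each $R_i$ monotonically from $u_i$ to $u_i'$ while another register is the host. Finally it makes $R_1$ the host, sets $B$ to $0$ and then to $1$, and jumps to line $q'+1$. This satisfies $(\dagger)$.

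If the routine reached from line $q+1$ finds $B=0$, a limit time has occurred and the counters must first be rebuilt. The signal is $q$ and the memory is $0$. The routine notes which $R_i$ are $0$ and makes $R_1$ the host. It reads the exponent of $a\in\{2,3\}$ in a non-zero $R_i$ as follows. While $a$ divides $R_i$, it multiplies $R_i$ by $5$, divides it by $a$ and increases a counter. Then, while $5$ divides $R_i$, it multiplies $R_i$ by $a$ and divides it by $5$. No register drops below its code, so $(\dagger)$ is preserved.

The initialization makes $R_2$ the host and counts the input down from $R_1$ into a counter. When the scheme halts, we write its output to $R_1$ and stop.
\end{proof}

\begin{thm}\label{strength}
Let $n\geq3$. A relation is decidable with $n$ registers iff it belongs to $\BB_{n-1}$. The reals computable from $x$ with $n$ registers are exactly the Boolean combinations of sets recursively enumerable in $H^{n-1}(x)$.
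\end{thm}
\begin{proof}
Combine Lemmas \ref{Bk}, \ref{upper}, \ref{many} and \ref{simulate}.
\end{proof}

\section{The recognizable reals, level by level}

We can now characterize $RECOG_n$. As in Carl's theorem, uniqueness has to be checked only in a countable level of $L$.

\begin{thm}\label{char}
Let $n\geq3$ and $r\subseteq\omega$. The following are equivalent, where $\phi$ ranges over the Boolean combinations of $\Sigma_2$-formulas.
\begin{enumerate}
\item $r\in RECOG_n$.
\item For some $\phi$, $r$ is the only real $y$ with $M_{n-1}(y)\models\phi(y)$.
\item $r\in L_{\w{n}{r}}$ and, for some $\phi$, $r$ is the only real $y\in L_{\w{n}{r}+1}$ with $\w{n-1}{y}\leq\w{n-1}{r}$ and $M_{n-1}(y)\models\phi(y)$.
\end{enumerate}
If they hold, then $H^{n-1}(r)$ is a $\Pi^1_1$-singleton.
\end{thm}
\begin{proof}
(1) and (2) are equivalent by Lemma \ref{upper} and Theorem \ref{strength}. Put $k=n-1$, $z=H^k(r)$, $\alpha=\w{k}{r}$ and $\beta=\w{n}{r}=\w{1}{z}$.

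Assume (2). By Lemma \ref{Bk}, $z$ is the only element of the range of $H^k$ with a certain arithmetical property. So $z$ is a $\Pi^1_1$-singleton. By Theorem \ref{facts}(e), $z\in L_\beta$, and hence $r\in L_\beta$. This gives (3).

Assume (3), and let
\[Y_\xi=\{y\mid \w{k}{y}\leq\xi\text{ and }M_k(y)\models\phi(y)\}.\]
This set is uniformly $\Delta^1_1$ in any code for $\xi$. As $\alpha$ has a $z$-recursive code, $Y_\alpha-\{r\}$ is $\Sigma^1_1(z)$. If it were non-empty, it would have an element recursive in $H(z)$. Such an element is definable over $M_1(z)=L_\beta[r]=L_\beta$, which is impossible by (3). So $Y_\alpha=\{r\}$, and $Y_\xi=\emptyset$ for $\xi<\alpha$.

Consequently, $\w{k}{y}>\alpha$ iff $Y_\xi\neq\emptyset$ for some $\xi<\w{k}{y}$. This says that there is an index of an $H^{k-1}(y)$-recursive well-ordering with a certain $\Sigma^1_1(H^{k-1}(y))$-property. A Turing machine can search for such an index with the help of $H^k(y)$. By Lemma \ref{Bk}, the condition $\w{k}{y}\leq\alpha$ is therefore in $\BB_k$. Hence so is $Y_\alpha=\{r\}$, which is (2).
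\end{proof}

To compare this with $\Sigma_1$-definability, we use a device from \cite{Ca2}. Suppose that $\phi$ witnesses $r\in D_m$. Let $\phi^*(v)$ be the $\Sigma_1$-formula saying that $v$ is a witness for $\phi$ in the first $L$-level that has one. Then $\phi^*(r)$ holds in $L_{\w{m}{r}}$, and $r$ is the only witness for $\phi^*$ in $V$. In particular, the sets $D_m$ increase with $m$, and $D_\omega=\bigcup_{m<\omega}D_m$.

\begin{lemma}\label{singleton}
For $1\leq m<\omega$, we have $r\in D_m$ iff $H^{m-1}(r)$ is a $\Pi^1_1$-singleton.
\end{lemma}
\begin{proof}
Let $z=H^{m-1}(r)$ and $\beta=\w{m}{r}=\w{1}{z}$. Let $g$ be recursive with $y=g^{-1}[H^{m-1}(y)]$ for all $y$. If $r\in D_m$, then $z$ is the only $w$ in the range of $H^{m-1}$ with $M_1(w)\models\phi^*(g^{-1}[w])$. This condition is $\Pi^1_1$.

Conversely, let $z$ be the only $w$ for which $T_e^w$ is well-founded. Then $z\in L_\beta$, and by admissibility $L_\beta$ contains a rank function for $T^z_e$. So $r$ is the unique $v\in L_\beta$ such that $v=g^{-1}[w]$ for some $w$ for which $T^w_e$ has a rank function.
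\end{proof}

\begin{thm}\label{between}
For $n\geq3$, we have $D_{n-1}\subseteq RECOG_n\subseteq D_n$.
\end{thm}
\begin{proof}
If $r\in D_{n-1}$, then $\phi^*$ witnesses (2) of Theorem \ref{char}. The second inclusion follows from the last claim of that theorem and Lemma \ref{singleton}.
\end{proof}

\begin{corollary}\label{three}
A real is recognizable iff one of its finitely iterated hyperjumps is a $\Pi^1_1$-singleton. Every recognizable real has the same $ITRM$-degree as a $\Pi^1_1$-singleton, and all $\Pi^1_1$-singletons are in $RECOG_3$. So three is the least number of registers with which a lost melody can be recognized.
\end{corollary}
\begin{proof}
Use Theorem \ref{between}, Lemma \ref{singleton} and Theorem \ref{two}, and note that $r$ and $H^m(r)$ are $ITRM$-computable from each other.
\end{proof}

The all-or-nothing theorem of \cite{Ca2} now takes a quantitative form.

\begin{corollary}
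Let $r,y\in L_{\gamma+1}-L_\gamma$ be reals, $n\geq3$ and $m\geq2$. If $r\in RECOG_n$ and $\w{m}{y}\geq\w{n}{r}$, then $y\in RECOG_{m+1}$.
\end{corollary}
\begin{proof}
We have $r\in D_n$, and $L_{\w{n}{r}}=M_1(H^{n-1}(r))$ contains a surjection from $\omega$ onto $L_{\gamma+1}$. So $y$ is the value, at a fixed integer, of the $<_L$-least surjection from $\omega$ onto the first level containing the witness for $\phi^*$. Hence $y\in D_m$.
\end{proof}

\subsection{Every level in every degree}

Neither inclusion of Theorem \ref{between} can be reversed, and the bound $r\in L_{\w{n}{r}}$ cannot be lowered to the previous admissible.

\begin{thm}
Let $r\in RECOG$ and $n\geq3$. The $ITRM$-degree of $r$ contains
\begin{enumerate}
\item[(a)] a real $x\in RECOG_n$ with $x\notin L_{\w{n-1}{x}}$, so that $x\notin D_{n-1}$;
\item[(b)] a real $x\in D_n-RECOG_n$, which thus needs exactly $n+1$ registers.
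\end{enumerate}
\end{thm}
\begin{proof}
By Corollary \ref{three}, we may assume that $r$ is a $\Pi^1_1$-singleton. Then so is each $z_i=H^i(r)$, by Lemma \ref{singleton}. Put $k=n-1$ and
\[X_i=\{y\mid\w{j}{r\oplus y}=\w{j}{r}\text{ for }1\leq j\leq i\}.\]
This set is $\Delta^1_1(z_i)$. It has measure $1$ by Theorem \ref{facts}(f), applied to $z_0,\dots,z_{i-1}$. In both parts we take $x=r\oplus y$ with $y\in\Delta^1_1(z_k)$, so that $x$ has the degree of $r$.

(a) The elements of $X_{k-1}$ that are not $\Delta^1_1(z_{k-1})$ form a non-empty $\Sigma^1_1(z_{k-1})$-set. It has an element $y=\Phi^{z_k}$ with $\w{1}{z_{k-1}\oplus y}=\w{k}{r}$. Then $\w{k}{x}=\w{k}{r}$. As $y\notin M_1(z_{k-1})=M_k(r)$, we get $x\notin L_{\w{k}{x}}$.

On the other hand, $u\oplus v=x$ iff $u=r$ and there is no $i$ for which $\Phi^{H^k(u)}(i)$ halts with a value other than $v(i)$. The condition $u=r$ is decided by one bit of $H(u)$, and both $H(u)$ and $H^k(u)$ are uniformly recursive in $H^k(u\oplus v)$. So $\{x\}\in\BB_k$ by Lemma \ref{Bk}, and $x\in RECOG_n$.

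(b) For each Boolean combination $\phi$ of $\Sigma_2$-formulas, let
\[Z_\phi=\{y\in X_k\mid M_k(r\oplus y)\models\phi(r\oplus y)\}.\]
These sets are uniformly $\Delta^1_1(z_k)$. By Theorem \ref{facts}(f), applied to them and to their complements, the set of $\phi$ for which $Z_\phi$ is null is $\Delta^1_1(z_k)$. Removing the null sets $Z_\phi$ from $X_k$ thus leaves a $\Delta^1_1(z_k)$-set of measure $1$. Let $y$ be a $\Delta^1_1(z_k)$-element of it. No $Z_\phi$ equals $\{y\}$, so $x\notin RECOG_n$ by Theorem \ref{char}.

Since $y\in X_k$ and $x\in M_n(r)$, we have $M_n(x)=M_n(r)$. So $H^k(x)$ has the same hyperdegree as $z_k$ and is a $\Pi^1_1$-singleton. By Lemma \ref{singleton}, $x\in D_n$.
\end{proof}

\section{Machines that compare registers}\label{compare}

The programs of \cite{KoMi} have no decrement and no zero test. Instead they have the commands $R_i:=0$ and `if $R_i=R_j$ go to $q$'. We call them \emph{comparing programs}. From four registers on, their only advantage is free access to $\OO$.

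\begin{thm}\label{km}
The relations decided by comparing programs with $n$ registers are
\begin{enumerate}
\item[(a)] all $\Delta^1_1$, if $n\leq2$;
\item[(b)] exactly those in $\BB_2$, if $n=3$;
\item[(c)] exactly those of the form $A(e,x\oplus\OO)$ with $A\in\BB_{n-1}$, if $n\geq4$.
\end{enumerate}
The same holds for sets of reals, decided on input $0$.
\end{thm}
\begin{proof}
\emph{Upper bounds.} Lemma \ref{loop} does not depend on the commands. Let $y=x$ if $n\leq3$ and $y=x\oplus\OO$ otherwise. Suppose that a halting computation in the oracle $x$ reaches $\alpha=\w{1}{y}$. Some register $S$ overflows at $\alpha$. We show that $n\geq3$ and that a second register is small at $\alpha$. Then (a) follows as in Theorem \ref{two}. The upper bounds in (b) and (c) follow by the proofs of Lemmas \ref{count} and \ref{upper}, with $\w{j}{y}$ and $M_j(y)$ in place of $\w{j}{x}$ and $M_j(x)$.

Let $n\geq4$. If no second register is small at $\alpha$, then no register is small in some interval $[\theta,\alpha)$. There the oracle is not used and nothing overflows. As $\theta+\omega_1^{CK}<\alpha$, Lemma \ref{loop}(b) for the empty oracle yields a loop, a contradiction.

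Now suppose that $n\leq2$, or that $n=3$ and no second register is small at $\alpha$. In the latter case, no register is small on a final segment of $\alpha$. The least of the three contents cannot decrease there. Since not all registers overflow at $\alpha$, it is eventually a constant $b$, and eventually $S>b$. In both cases, choose a sufficiently large closed $\lambda<\alpha$ below which $S$ is not eventually constant, and let $m>1$ be the content of $S$ at $\lambda$. Cofinally below $\lambda$, $S$ drops to $m$ in a successor step, and this step must be a copy command. After it, two registers contain $m$, and the third, if there is one, contains $b$. So some configuration occurs cofinally below $\lambda$, contrary to Lemma \ref{loop}(a).

\emph{Simulating schemes.} For $k\geq2$, we simulate a $k$-scheme on $R_1,\dots,R_k,B$ by rounds satisfying $(\dagger)$. We code $0$ by $0$ and $r>0$ by $2^r$. Suppose that $X>0$ is divisible by $c$ and that $a>c$. Set $B:=0$ and repeatedly add $a-c$ to $X$ and $a$ to $B$ until $B=X$. This multiplies $X$ by $a/c$. Divisibility is tested by counting $B$ up to $X$. To decrease the exponent of a prime $c$, we multiply by $a/c$, where $a$ is a fixed large prime whose exponent is ignored. So we again have counters, and now $X$ never decreases.

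The counters are kept in $R_1$, and each increment of $R_1$ is repeated on $R_2,\dots,R_k$. Thus all $R_i$ contain the same number $G$. It is at least as large as the current codes, because the counters hold the $r_i$. To put the value $v$ of a counter into $B$, run the counter down and omit one increment of $R_2$ for each unit. Now $R_1-R_2=v$. Set $B:=0$ and raise $B$ and $R_2$ together until $R_2=R_1$.

We can then apply the oracle command to $B$. The answer is read by counting $B$ up to $R_1$ modulo $2$ and comparing with the parity of $R_1$. Alternatively, we can copy $B$ to some $R_i$ and at once restore $R_i$ from another $R_j$. Doing this with $v=u_i'$ for each $i$ gives $(\dagger)$.

A round ends with $B=R_1\neq0$, whereas $B=0$ at limit times. We distinguish the two situations by comparing $B$ with $R_1$ before and after $B:=0$. After a limit time, we use $B$ to see which $R_i$ are $0$, make $R_1$ positive, move the exponent of $2$ in each non-zero $R_i$ to a counter in $R_1$, and copy $R_1$ to the other $R_i$. No register drops below its code. To load the input $e$, start from $R_1=1$ and $R_2=e+1$. Increase a counter until $R_1=R_2$, omitting one increment of $R_2$ for each unit. With Lemma \ref{many}, this proves (b).

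\emph{Queries to $\OO$.} For (c), it remains to answer queries to $\OO$ within a round when $k\geq3$. Take the scheme from Lemma \ref{one} that computes $\OO$ in the empty oracle, and regard it as a $2$-scheme with $r_2=0$. The simulation just given turns it into a program $Q$ without oracle commands. Call its registers $S,U,V$, in the roles of $R_1,R_2,B$. At each limit time $U=V=0$, and $S$ either is a power of $2$ or overflows. After an overflow, $Q$ halts in finitely many steps.

Given a query $e$ in a counter, run this counter down with one extra increment of $R_2$ for each unit. Then set $B:=R_2$ and $R_2:=R_3$. Now all $R_i$ contain the same number $G$, and $B=G+e$. Run a copy of $Q$, placed after line $s+1$, with $(S,U,V)=(B,R_1,R_2)$ and with every command $X:=0$ replaced by $X:=R_3$. All contents are shifted by $G$, which does not disturb comparisons or finite inferior limits.

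The only discrepancy is that an overflow sets $S$ to $0$ instead of $G$. This is still recognized as a limit time, since $S\neq V$. To repair it, we insert the following at each limit time of $Q$, before its counters are rebuilt. Starting from $U=G$, repeatedly add $1$ to $S$ and $2$ to $U$ until $S=U$ or $S=R_3$, and then set $U:=R_3$. This turns $0$ into $G$ and $G+2^r$ into $G+2^{r+1}$. In the second case, $1$ is subtracted from the exponent after it has been read.

When $Q$ is finished, we read its answer by comparing $S$ with $R_3$, copy $R_3$ to $R_1$ and $R_2$, and resume the round. Throughout the query, all $R_i$ were $\geq G$ and lines $0,\dots,s+1$ were not visited. So $(\dagger)$ still holds, and limits of rounds behave as before.
\end{proof}

\begin{corollary}
Comparing programs with two registers recognize only hyperarithmetic reals, and those with three registers recognize exactly the elements of $RECOG_3$. For $n\geq4$, a real $r$ is recognized by a comparing program with $n$ registers iff $r\oplus\OO\in RECOG_n$.
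\end{corollary}
\begin{proof}
This follows from Theorems \ref{km} and \ref{char}, since the set of reals $u\oplus\OO$ is $\Pi^1_1$ and hence in $\BB_{n-1}$.
\end{proof}

\textbf{Question}: For two registers we have proved only an upper bound. Which hyperarithmetic reals belong to $RECOG_2$?

\end{document}
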